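\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\p}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Or}{\mathcal{R}_n}
\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rth}{\mathrm{th}}
\newcommand{\rpr}{\mathrm{pr}}
\newcommand{\rst}{\mathrm{st}}

\title{Sharp oracle constants and exact calibration of thresholds\\ for Poisson intensity estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

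\begin{document}
\maketitle

\begin{abstract}
We study wavelet thresholding for the intensity of a Poisson process on the real line, with data-driven thresholds governed by a parameter $\ga$. Reynaud-Bouret and Rivoirard located the best value of $\ga$ in $[1,12]$, and bounded the ratio of the risk to the oracle risk by $12\log n$ on a class of finite Haar expansions. We prove that, for their criterion, the asymptotically best value is $\ga=1$ and the ratio is then equivalent to $2\log n$. For a slightly smaller threshold, we bound the ratio by
$$2\log n-2\sqrt{2\log n\,\log\log n}+O(\sqrt{\log n}),$$
uniformly over all integrable and square integrable intensities and with no residual term. This holds for the Haar basis and, with the loss measured on the coefficients, for biorthogonal spline bases. For the Haar basis, no estimator can improve either of the first two terms, and the usual Bernstein corrections of the threshold raise the leading constant from $2$ to about $2.62$ or $5.08$. Finally, we show that $\ga<1$ forces a risk of at least $n^{-\ga+o(1)}$ for every non-zero intensity.
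\end{abstract}

\noindent{\bf Keywords } Calibration, Oracle inequalities, Poisson process, Self-normalized sums, Sharp constants, Wavelet thresholding

\medskip
\noindent{\bf Mathematics Subject Classification (2020)} 62G05, 62G20, 62C20

\section{Introduction}
This paper is concerned with the price of adaptation when the intensity of a Poisson process is estimated by wavelet thresholding. For $n$ Gaussian observations with known variance, this price is well understood. Donoho and Johnstone \cite{dojo} showed that thresholding mimics the best keep-or-kill oracle up to a factor $2\log n\,(1+o(1))$, and that no estimator does better; see also Foster and George \cite{fg}. Johnstone \cite{joh} obtained higher order terms for the minimax risk over sparse Gaussian means.

For Poisson data, the variance of a coefficient is unknown, and at fine scales there are too few points for a Gaussian approximation of the tails. Fryzlewicz and Nason \cite{fn} divide each Haar coefficient by its estimated standard deviation. Fryzlewicz \cite{fry} thresholds a likelihood ratio statistic instead, and bounds the loss for piecewise constant intensities that stay away from zero. The work closest to ours is that of Reynaud-Bouret and Rivoirard \cite{calib,ejs}. They derive random thresholds from Bernstein's inequality and prove oracle inequalities that need no assumption on the support or on the supremum of the intensity. We determine the optimal constants in their framework.

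\subsection{The procedure in brief}
Let $N$ be a Poisson process on $\R$ with mean measure $\nu(dx)=nf(x)dx$. The integer $n$ is known, and the \emph{intensity} $f$ is an unknown non-negative element of $\L_1(\R)\cap\L_2(\R)$. In the Haar basis, or in a biorthogonal spline basis (see Section \ref{bases}), we write
$$f=\sum_{\la\in\Lambda}\be_\la\tp_\la,\qquad \be_\la=\int\p_\la f,\qquad \hb_\la=\frac1n\int\p_\la\,dN .$$
A thresholding rule keeps $\hb_\la$ if its resolution level $j$ satisfies $2^j\le n$ and if $|\hb_\la|$ reaches a threshold. When the support of $\p_\la$ contains many points, all the thresholds studied here are close to $(2\ga\hat V_\la\log n)^{1/2}$, where $\hat V_\la$ estimates the variance of $\hb_\la$ and $\ga>0$ is a tuning parameter. They differ when the number of points is of order $\log n$.

\subsection{The calibration problem}
Inspired by the minimal penalties of Birg\'e and Massart \cite{bm}, the paper \cite{calib} asks how $\ga$ should be chosen. It contains four theorems. The first is an oracle inequality for $\ga>1$, with a factor $C_1\log n$ and a residual term $C_2/n$. Both constants explode as $\ga\downarrow1$, and $C_2$ depends on $\|f\|_1$. The other three concern the Haar basis. On a class $\Fn(R)$ recalled in Section \ref{class}, the worst ratio of the risk to the oracle risk is at most $12\log n$ for $\ga=1+\sqrt2$. For $\ga>1$ it is at least $(2(\sqrt\ga-1)^2+o(1))\log n$. For $\ga<1$, the signal $\ind_{[0,1]}$ is estimated at a polynomially suboptimal rate.

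These results confine $\ga$ to $[1,12]$. They give no risk bound at $\ga=1$, which is the value recommended by the simulations of \cite{calib}. The same simulations suggest that the failure for $\ga<1$ is not specific to one signal or one basis. Later results for density estimation, on thresholding \cite{rrt} and on the Dantzig selector \cite{blr}, follow the same pattern: an oracle inequality for $\ga>1$, and a counterexample for $\ga<1$. Arlot \cite[Section 8.5.2]{arl} surveys these works and reports that the closeness of the optimal and the minimal $\ga$ is suggested by numerical experiments. We are not aware of a proof, nor of an optimal oracle constant, in any of these settings.

\subsection{Main results}
Theorem \ref{oracle} gives oracle inequalities for all $\ga\ge1$, including the critical value. They have explicit leading constants and no residual term, and they are uniform over all intensities. They cover the two thresholds of \cite{calib}, the plain Studentized threshold, and a new and slightly smaller one. With the latter and $\ga=1$, the risk is at most $2\log n$ times the oracle risk as soon as $n$ exceeds a number that depends only on the basis.

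Theorem \ref{exact} shows that the ratio studied in \cite{calib} is equivalent to $2\ga\log n$ for every $\ga\ge1$. Theorem \ref{minimax} is a lower bound over all estimators, which the new rule attains up to $O(\sqrt{\log n})$. Theorem \ref{below} extends the failure for $\ga<1$ to every non-zero intensity and to the spline bases, with the exact exponent. The range $[1,12]$ is thus reduced to the point $\ga=1$. Theorem \ref{form} computes the cost of the Bernstein corrections, which is invisible on $\Fn(R)$.

The main difficulty is that $\ga=1$ leaves no room in the tail bounds, even for coefficients computed from about $\log n$ points. For such coefficients we obtain Gaussian tails when $f$ is nearly symmetric on the support of the wavelet. We then show that the coefficients where symmetry fails are few, in the sense that their total weight is controlled by the oracle risk itself (Lemma \ref{structure}).

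Our results are asymptotic in $n$, and we make no claim about moderate sample sizes. Optimality among all estimators is proved for the Haar basis only.

\subsection{Overview of the paper}
The thresholds and the oracle inequalities are presented in Section \ref{rules}. Section \ref{class} treats the class $\Fn(R)$ and the minimax lower bound. Section \ref{choice} discusses the choice of $\ga$ and of the form of the threshold. The proofs are in Section \ref{proofs}, and the classical tools they use are collected in Section \ref{tools}.

\section{Data-driven thresholds and sharp oracle inequalities}\label{rules}
We fix one of the bases of Section \ref{bases}. It is indexed by $\Lambda=\{(j,k):\ j\ge-1,\ k\in\Z\}$, where the level $j=-1$ carries the father wavelets. We set $\Gamma_n=\{(j,k)\in\Lambda:\ 2^j\le n\}$ and
$$V_\la=\mathrm{Var}(\hb_\la)=\frac1n\int\p_\la^2f,\qquad \hat V_\la=\frac1{n^2}\int\p_\la^2\,dN,\qquad w_\la=\frac{\|\p_\la\|_\infty^2}{n^2}.$$
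With $\tilde V_\la=\hat V_\la+(2\ga w_\la\hat V_\la\log n)^{1/2}+3\ga w_\la\log n$, the four thresholds are
\begin{align*}
\eta^{\rth}_{\la,\ga}&=\sqrt{2\ga\tilde V_\la\log n}+\frac{\ga\log n}{3}\sqrt{w_\la},&
\eta^{\rst}_{\la,\ga}&=\sqrt{2\ga\hat V_\la\log n},\\
\eta^{\rpr}_{\la,\ga}&=\sqrt{2\ga\hat V_\la\log n}+\frac{\ga\log n}{3}\sqrt{w_\la},&
\eta^{*}_{\la,\ga}&=\frac{\hat V_\la\sqrt{2\ga\log n}}{\sqrt{\hat V_\la+w_\la(\log n)^{3/4}}}.
\end{align*}
The threshold $\eta^\rth$ is the one in the theorems of \cite{calib}, and $\eta^\rpr$ is the practical version used in its simulations. For Haar wavelets, the Studentized threshold $\eta^\rst$ amounts to thresholding the statistic of \cite{fn}. The threshold $\eta^*$ corrects it downwards, so that $\eta^*\le\eta^\rst\le\eta^\rpr\le\eta^\rth$. The likelihood ratio rule of \cite{fry} also acts as a downward correction, of a different form. For $\iota\in\{\rth,\rpr,\rst,*\}$, we define
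$$\tb^{\iota}_{\ga}=\Big(\hb_\la\ind_{\{|\hb_\la|\ge\eta^\iota_{\la,\ga}\}}\ind_{\{\la\in\Gamma_n\}}\Big)_{\la\in\Lambda}.$$

The loss of an estimator $\tb$ is $\|\tb-\be\|^2=\sum_\la(\tb_\la-\be_\la)^2$. It equals the squared $\L_2$-loss of $\sum_\la\tb_\la\tp_\la$ for the Haar basis, and is equivalent to it for the other bases. The benchmark is the risk of the oracle that keeps the indices $\la\in\Gamma_n$ with $\be_\la^2>V_\la$, namely
$$\Or(f)=\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_\la)+\sum_{\la\notin\Gamma_n}\be_\la^2 .$$

To describe the constants, let $a\in(0,1]$ be the ratio of the smallest to the largest non-zero value of $|\psi|$, where $\psi$ is the piecewise constant analysis wavelet. Put
$$h_\rth(s)=\sqrt{2(s+\sqrt{2s}+3)}+\tfrac13,\qquad h_\rpr(s)=\sqrt{2s}+\tfrac13,\qquad h_\rst(s)=\sqrt{2s}.$$
Let $s_\iota$ be the unique positive solution of $h_\iota(s)=s/a$, and let $\kappa_\iota=s_\iota/a^2$. Then $\kappa_\rst=2$ for every basis. For the Haar basis, $a=1$ and
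$$\kappa_\rpr=\frac{4+\sqrt{15}}3\approx2.62,\qquad\kappa_\rth\approx5.08 .$$

\begin{Th}\label{oracle}
Let $\ga\ge1$. There exist $C$ and $n_0$, depending only on $\ga$ and on the basis, such that for all $n\ge n_0$ and all intensities $f$,
\begin{equation}\label{or1}
\E\|\tb^*_\ga-\be\|^2\le\Big(2\ga\log n-2\sqrt{2\ga\log n\,\log\log n}+C\sqrt{\log n}\Big)\Or(f)
\end{equation}
and, for $\iota\in\{\rth,\rpr,\rst\}$,
\begin{equation}\label{or2}
\E\|\tb^\iota_\ga-\be\|^2\le\Big(\kappa_\iota\ga\log n+C\sqrt{\log n}\Big)\Or(f).
\end{equation}
Moreover, all four rules satisfy
\begin{equation}\label{or3}
\E\|\tb^\iota_\ga-\be\|^2\le C\Big(\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_\la\log n)+\sum_{\la\notin\Gamma_n}\be_\la^2\Big).
\end{equation}
\end{Th}

No norm of $f$ enters $C$ or $n_0$. The absence of a residual term has no Gaussian counterpart. It comes from the positivity of $f$: wherever there is noise, some father coefficient is non-zero and contributes to $\Or(f)$. Inequality (\ref{or3}) has the form from which minimax rates are deduced in \cite{ejs}. For our set $\Gamma_n$, it is proved there for $\ga>1$ and with a residual term.

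\section{Study on the class $\Fn(R)$}\label{class}
In this section we use the Haar basis. As in \cite{calib}, $\Fn(R)$ denotes the set of intensities whose $\L_1$, $\L_2$ and $\L_\infty$ norms are at most $R$ and which satisfy
\begin{equation}\label{mass}
\nu(\{\p_\la\ne0\})\ge\log n\,\log\log n\quad\mbox{whenever }\be_\la\ne0 .
\end{equation}
For large $n$, these functions have no non-zero coefficient outside $\Gamma_n$, and the criterion of \cite{calib} reads
$$\rho_{n,R}(\tb)=\sup_{f\in\Fn(R)}\frac{\E\|\tb-\be\|^2}{\Or(f)+1/n}.$$
We also consider a more demanding criterion. Let $\rho_n(\tb)$ be the smallest $\rho$ such that $\E\|\tb-\be\|^2\le\rho\,\Or(f)$ for all intensities, with $\rho_n(\tb)=\infty$ if there is none. Clearly $\rho_{n,R}\le\rho_n$.

\begin{Th}\label{exact}
Let $R\ge2$ and $\ga\ge1$. For each of the four rules,
$$\rho_{n,R}(\tb^\iota_\ga)=2\ga\log n\,(1+o(1)).$$
\end{Th}

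This closes the gap between the upper and lower bounds of \cite{calib}. For the same estimator and the same class, the constant at $\ga=1+\sqrt2$ is $2+2\sqrt2$ rather than $12$, and it falls to $2$ at $\ga=1$. The next result shows that no other method can go further, and identifies the second order term.

\begin{Th}\label{minimax}
Let $R\ge2$. Each of the three quantities $\inf_{\tb}\rho_{n,R}(\tb)$, $\inf_{\tb}\rho_n(\tb)$ and $\rho_n(\tb^*_1)$, where the infima are over all estimators, is equal to
$$2\log n-2\sqrt{2\log n\,\log\log n}+O(\sqrt{\log n}).$$
\end{Th}

The lower bound uses only functions on $[0,1]$ that are uniformly close to $1$. To this order, therefore, an unknown support, an unbounded intensity and regions with few points cost nothing.

\section{How to choose $\ga$ and the form of the threshold}\label{choice}
We first examine the values $\ga<1$, for any basis of Section \ref{bases}.

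\begin{Th}\label{below}
Let $0<\ga<1$ and let $f\ne0$ be a fixed intensity. For each of the four rules and for $n$ large enough,
$$\frac{n^{-\ga}}{(\log n)^5}\le\E\|\tb^\iota_\ga-\be\|^2\le Cn^{1-\ga}\sqrt{\log n}\;\Or(f),$$
where $C$ depends only on $\ga$ and on the basis.
\end{Th}

The lower bound confirms, for every fixed non-zero signal, what the simulations of \cite{calib} suggested. If $f$ has a finite expansion, then $\Or(f)=O(1/n)$. If $f$ is a step function with finitely many jumps, then each level has a bounded number of non-zero coefficients, with $\be_{j,k}^2=O(2^{-j})$, so $\Or(f)=O(n^{-1}\log n)$. In both cases the risk is $n^{-\ga+o(1)}$ for $\ga<1$, and at most $n^{-1+o(1)}$ for $\ga=1$. Since $\ind_{[0,1]}\in\Fn(2)$, Theorems \ref{exact} and \ref{below} show that $\ga=1$ is the only fixed value that asymptotically minimizes $\rho_{n,R}$.

On $\Fn(R)$, the four thresholds are equivalent to first order, because (\ref{mass}) excludes non-zero coefficients computed from $O(\log n)$ points. They separate once this restriction is lifted.

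\begin{Th}\label{form}
Consider the Haar basis. For $\ga\ge1$ and $\iota\in\{\rth,\rpr,\rst\}$,
$$\rho_n(\tb^\iota_\ga)=\kappa_\iota\ga\log n\,(1+o(1)).$$
In addition, $\rho_n(\tb^\rst_1)\ge2\log n-\sqrt{2\log n\,\log\log n}-O(\sqrt{\log n})$.
\end{Th}

So no fixed $\ga$ makes $\eta^\rth$ or $\eta^\rpr$ optimal over all intensities. Removing the Bernstein terms restores the optimal first order term. The Studentized rule still misses the second order term of Theorem \ref{minimax}, and this is why we introduce $\eta^*$.

\section{Proofs of the results}\label{proofs}
\subsection{Notation and reduction to one coefficient}
Throughout, $c$ and $C$ are positive constants that may change from line to line, and $n$ is assumed large. Unless stated otherwise, the constants and the required size of $n$ depend only on $\ga$ and on the basis. We write
$$L=\log n,\qquad z=\sqrt{2\ga L},\qquad q=\sqrt{\log L},\qquad\tau=L^{3/4}.$$
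For $\la\in\Gamma_n$, let $g=\p_\la/\|\p_\la\|_\infty$ and
$$D=\int g\,dN,\qquad S=\int g^2dN,\qquad M=\int\ind_{\{g\ne0\}}dN .$$
Their expectations are denoted by $d$, $v$ and $m$. We add the index $\la$ when needed. Since $a\le|g|\le1$ on $\{g\neq0\}$,
\begin{equation}\label{basic}
a^2M\le S\le M,\quad|D|\le\min(M,S/a),\qquad a^2m\le v\le m,\quad|d|\le\min(m,v/a).
\end{equation}
We have $\hb_\la=\sqrt{w_\la}\,D$, $\be_\la=\sqrt{w_\la}\,d$, $V_\la=w_\la v$ and $\eta^\iota_{\la,\ga}=\sqrt{w_\la}\,t_\iota(S)$, where
$$t_*(s)=\frac{zs}{\sqrt{s+\tau}}=z\Big(\sqrt{s+\tau}-\frac{\tau}{\sqrt{s+\tau}}\Big),\qquad t_\iota(s)=\ga L\,h_\iota\Big(\frac s{\ga L}\Big)\quad(\iota\ne*).$$
Let $t$ be any of these four functions. It is non-negative, non-decreasing and concave, so $0\le t'(s)\le t(s)/s$ for $s>0$. Also,
\begin{equation}\label{tsize}
z\sqrt s-z\sqrt\tau\le t_*(s)\le t(s)\le z\sqrt s+3\ga L .
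\end{equation}
If $v\ge L^4$, Bernstein's inequality (\ref{bern}) gives $\P(|S-v|>v/L)\le2e^{-L^2/3}$. With (\ref{tsize}), this yields a constant $C_0$ such that
\begin{equation}\label{heavy}
\P\Big(|t(S)-z\sqrt v|>C_0\sqrt v/z\Big)\le n^{-2}\qquad\mbox{if }v\ge L^4 .
\end{equation}
The coefficient $\la$ contributes $w_\la r$ to the risk, where
$$r=\E\big(D\ind_{\{|D|\ge t(S)\}}-d\big)^2 .$$
If $v=0$ then $r=0$, so we assume $v>0$ when we bound $r$. Changing $g$ into $-g$ if necessary, we also assume $d\ge0$. Finally, let
$$B=\{\la\in\Gamma_n:\ \be_\la^2>V_\la\}.$$
As $d^2\le mv$, every $\la\in B$ has $m_\la>1$. Since $\sum_{\la\in\Gamma_n}m_\la<\infty$, the set $B$ is finite.

\subsection{Proof of Theorem \ref{oracle}}
The proof rests on five lemmas. The first two are used for the coefficients in $B$.

\begin{Lemma}\label{large}
For each of the four rules, $r\le\min(d^2,t(v)^2)+Cv$.
\end{Lemma}
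\begin{proof}
Let $p=\P(|D|<t(S))$, so that $r\le d^2p+v$. By concavity, $t(S)\le t(v)+t'(v)(S-v)$. Hence
\begin{equation}\label{lin}
p\le\P(W\le t(v)-d),\qquad W=\int\big(g-t'(v)g^2\big)(dN-d\nu).
\end{equation}
By the triangle inequality in $\L_2(\nu)$, the standard deviation $\sigma$ of $W$ satisfies
\begin{equation}\label{sd}
|\sigma-\sqrt v|\le t'(v)\sqrt v .
\end{equation}
The lemma is clear if $d\le t(v)$. Otherwise $t'(v)\le d/v\le1/a$, so $\sigma^2\le Cv$. With $y=d-t(v)>0$, the inequalities of Cantelli and of Cauchy--Schwarz give
$$d^2p\le\frac{(t(v)\sigma+\sigma y)^2}{\sigma^2+y^2}\le t(v)^2+\sigma^2 .\qedhere$$
\end{proof}

\begin{Lemma}\label{second}
For the rule $*$, we have $r\le\big((z-q+2)^2+C\big)v$.
\end{Lemma}
\begin{proof}
Let $\zeta=d/\sqrt v$. By Lemma \ref{large}, we may assume $\zeta>z-q+2$. Then (\ref{basic}) gives $v\ge a^2\zeta^2\ge\tau$.

Suppose that $v\le z^2q^4$. Since $(1+y)^{-1/2}\le1-y/4$ on $[0,1]$,
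$$\frac{t_*(v)}{\sqrt v}\le z-\frac{z\tau}{4v}\le z-\frac{\tau}{4zq^4}\le z-q,$$
because $\tau/z$ is of order $L^{1/4}$. Lemma \ref{large} then gives the result.

Suppose now that $v>z^2q^4$. It is enough to show that $\zeta^2p\le(z-q)^2$. We have $t_*(v)\le z\sqrt v$ and $t_*'(v)\le z/\sqrt v\le q^{-2}$. So (\ref{lin}) and (\ref{sd}) give
$$p\le\P\big(W\le(z-\zeta)\sqrt v\big),\qquad|\sigma/\sqrt v-1|\le q^{-2}.$$
If $\zeta\ge z+q$, Chebyshev's inequality yields
$$\zeta^2p\le\frac{2\zeta^2}{(\zeta-z)^2}\le2(1+z/q)^2\le(z-q)^2 .$$
If $\zeta<z+q$, we use $(z-\zeta)\sqrt v/\sigma\le(q-2)/(1-q^{-2})\le q-1$. The Berry--Esseen bound (\ref{be}), applied to $W/2$, gives $p\le\Phi(q-1)+C/z$. Since $e^{-q^2/2}=L^{-1/2}$, we have $1-\Phi(q-1)\ge ce^q/(qz)$. Thus $p\le1-4q/z$, and
$$\zeta^2p\le(z+q)^2(1-4q/z)\le(z+q)^2-4qz=(z-q)^2.\qedhere$$
\end{proof}

We turn to the coefficients in $\Gamma_n\setminus B$. Outside the event
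$$K=\{S>0,\ |D|\ge t_*(S)\},$$
all four rules estimate $\be_\la$ by $0$. Therefore
\begin{equation}\label{Delta}
r\le d^2+\Delta,\qquad\Delta=\E\big[(D-d)^2\ind_K\big].
\end{equation}
On $K$, the bound $|D|\le S/a$ forces $S+\tau\ge a^2z^2$. We take $n$ so large that $\tau\le a^2z^2/48$. Then
\begin{equation}\label{onK}
S\ge a^2z^2/2\quad\mbox{and}\quad|D|\ge z\sqrt{S/2}\qquad\mbox{on }K.
\end{equation}
Let $A\ge0$ be an integer such that $\psi$ vanishes outside $[-A,A+1]$. For $\la=(j,k)$ with $j\ge0$, let $I_\la=2^{-j}[k-A,k+A+1]$, and let $\check x=(2k+1)2^{-j}-x$ be the reflection of $x$ about the centre of $I_\la$. Then $g(\check x)=-g(x)$ almost everywhere. We measure the asymmetry of $f$ on $I_\la$ by
$$\delta_\la=n\int_{I_\la}\big(f(x)-f(\check x)\big)_+dx,$$
and we put $\delta_\la=0$ for $j=-1$. The next lemma uses the classical reduction of a symmetric self-normalized sum to a Rademacher sum (Efron \cite{efr}).

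\begin{Lemma}\label{sym}
If $j\ge0$ and $\delta_\la\le1$, then $\P(K)\le Cn^{-\ga}/z$.
\end{Lemma}
\begin{proof}
On $\{g\ne0\}$, realize $N$ as the superposition of independent Poisson processes $N'$ and $N''$ with mean measures $n\min(f(x),f(\check x))dx$ and $n(f(x)-f(\check x))_+dx$. Write accordingly $D=D'+D''$, $S=S'+S''$ and $M=M'+M''$. The variable $M''$ is Poisson with mean at most $1$. By the Cauchy--Schwarz inequality, with the convention $0/0=0$,
$$\frac{D^2}S\le\frac{D'^2}{S'}+\frac{D''^2}{S''}\le\frac{D'^2}{S'}+M''.$$
On $K$ we have $D^2/S\ge z^2S/(S+\tau)\ge z^2-z^2\tau/S$, and so
$$\frac{D'^2}{S'}\ge Y:=z^2-\frac{z^2\tau}S-M''.$$

Let $\mathcal G$ be the $\sigma$-field generated by $N''$ and by the unordered pairs $\{T,\check T\}$, $T\in N'$. The variables $S$, $S'$, $M'$ and $M''$ are $\mathcal G$-measurable. The mean measure of $N'$ is invariant under the reflection, so given $\mathcal G$ the signs of the $g(T)$, $T\in N'$, are independent and uniform. On the event
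$$G=\{S\ge a^2z^2/2,\ M''\le z^2/4\}\in\mathcal G,$$
we have $Y\ge z^2/2$. Since $M'\le S/a^2$, Lemma \ref{rad} shows that, on $G$,
$$\P(K\,|\,\mathcal G)\le Ce^{-z^2/2}e^{M''/2}\times\exp\Big(\frac{z^2\tau}{2S}\Big)\min\Big\{\frac1z,\ \exp\Big(-\frac{a^2z^4}{48S}\Big)\Big\}.$$
(If $S'=0$, the left-hand side vanishes.) Consider the expression after the sign $\times$. If $S\ge z^2\tau$, it is at most $\sqrt e/z$. If $S<z^2\tau$, the condition $\tau\le a^2z^2/48$ shows that it is at most
$$\exp\Big(-\frac{a^2z^4}{96S}\Big)\le\exp\Big(-\frac{a^2z^2}{96\tau}\Big)\le\frac1z .$$
As $\E e^{M''/2}\le2$ and $e^{-z^2/2}=n^{-\ga}$, we obtain $\P(K\cap G)\le Cn^{-\ga}/z$. Finally, by (\ref{onK}),
$$\P(K\setminus G)\le\P(M''>z^2/4)\le e^{-z^2}\E e^{4M''}\le Cn^{-2\ga}.\qedhere$$
\end{proof}

\begin{Lemma}\label{small}
Let $0<\ga\le1$ and $Q(m)=\min(m^2,m\sqrt L)$. If $d^2\le v$, then
$$\Delta\le d^2+Cn^{-\ga}Q(m)+L^{-1}\ind_{\{\delta_\la>1\}} .$$
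\end{Lemma}
\begin{proof}
Let $k_0=a^2\ga L$, and fix $c_0>0$ such that $(2ec_0/(a^2\ga))^{a^2\ga/2}\le e^{-3}$.

Assume first that $m\le c_0L$. Then $m\le k_0/2$. On $K$ we have $M\ge k_0\ge4$ by (\ref{onK}), and $|D-d|\le M+m\le2M$. Chernoff's bound for the Poisson law gives
$$\Delta\le8\E\big[M(M-1)\ind_{\{M\ge k_0\}}\big]=8m^2\,\P(M\ge k_0-2)\le8m^2\Big(\frac{2em}{k_0}\Big)^{k_0/2}\le\frac{8m^2}{n^3}\le\frac{Q(m)}n .$$

Assume from now on that $m>c_0L$. Then $v\ge a^2c_0L>1$ and $Q(m)=m\sqrt L\ge v\sqrt L$. Also $j\ge0$, since $j=-1$ would give $d^2=v^2>v$. By (\ref{bern}), there is a constant $C$ such that $\P((D-d)^2>CLv)\le n^{-2}$. Since $\E(D-d)^4\le4v^2$, the Cauchy--Schwarz inequality gives
$$\Delta\le CLv\,\P(K)+2v/n .$$
The last term is at most $2n^{-\ga}Q(m)$. For the first one, (\ref{onK}), the bound $d\le\sqrt v$ and (\ref{bern}) give the rough estimate
\begin{equation}\label{rough}
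\P(K)\le\P(S\le v/2)+\P(|D-d|\ge z\sqrt v/4)\le n^{-c}.
\end{equation}
At least one of the following four cases occurs.
\begin{itemize}
\item If $d^2\ge v/L$, then $CLv\,\P(K)\le d^2$ by (\ref{rough}).
\item If $v\le L^4$ and $\delta_\la>1$, then $CLv\,\P(K)\le1/L$ by (\ref{rough}).
\item If $\delta_\la\le1$, then $\P(K)\le Cn^{-\ga}/z$ by Lemma \ref{sym}.
\item If $v>L^4$ and $d^2<v/L$, then $z\le v^{1/6}$, and (\ref{heavy}) and Lemma \ref{cramer} give
$$\P(K)\le n^{-2}+\P\big(|D-d|\ge(z-C/z)\sqrt v\big)\le Cn^{-\ga}/z .$$
\end{itemize}
In the last two cases, $Lv\,\P(K)\le Cn^{-\ga}v\sqrt L\le Cn^{-\ga}Q(m)$.
\end{proof}

It remains to sum the last two terms of Lemma \ref{small} over $\Gamma_n$. Let
$$\mathcal S_n(f)=\sum_{k\in\Z}\min\big(\be_{-1,k}^2,V_{-1,k}\sqrt L\big),\qquad\mbox{so that}\qquad\mathcal S_n(f)\le\sqrt L\,\Or(f).$$

\begin{Lemma}\label{structure}
For every intensity $f$,
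$$\sum_{\la\in\Gamma_n}w_\la Q(m_\la)\le Cn\,\mathcal S_n(f)\qquad\mbox{and}\qquad\sum_{\la\in\Gamma_n}w_\la\ind_{\{\delta_\la>1\}}\le CL\,\Or(f).$$
\end{Lemma}
\begin{proof}
For $l\in\Z$, let $\bar m_l=\nu([l-A,l+A+1])=\sum_{|i-l|\le A}m_{-1,i}$. Fix $j\ge0$. The intervals $I_{j,k}$ with $l2^j\le k<(l+1)2^j$ lie in $[l-A,l+A+1]$, and almost every point belongs to at most $2A+1$ of them. Hence
$$\sum_{l2^j\le k<(l+1)2^j}Q(m_{j,k})\le(2A+1)\,\bar m_l\min(\bar m_l,\sqrt L)\le(2A+1)^3\sum_{|i-l|\le A}Q(m_{-1,i}).$$
Since $\sum_iQ(m_{-1,i})=n^2\mathcal S_n(f)$, we get $\sum_kQ(m_{j,k})\le Cn^2\mathcal S_n(f)$ for every $j\ge-1$. The first claim follows, because $w_{j,k}\le C2^j/n^2$ and $2^j\le n$.

For the second claim, let $f_1=\sum_{\la\in B}\be_\la\tp_\la$ and $f_2=f-f_1$. By the Riesz property,
$$\|f_2\|_2^2\le C\sum_{\la\notin B}\be_\la^2\le C\Or(f).$$
Let $\TV$ denote total variation. We have $\TV(\tp_\la)\le C\|\p_\la\|_\infty=Cn\sqrt{w_\la}$, so (\ref{basic}) gives
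$$\frac{\TV(f_1)}n\le C\sum_{\la\in B}w_\la|d_\la|\le\frac Ca\sum_{\la\in B}V_\la\le C\Or(f).$$
Next, for $j\ge0$,
$$\delta_\la\le n|I_\la|\,\TV(f_1;I_\la)+2n\Big(|I_\la|\int_{I_\la}f_2^2\Big)^{1/2}.$$
If $\delta_\la>1$, one of these two terms exceeds $1/2$. So $\ind_{\{\delta_\la>1\}}$ is at most twice the first term plus four times the square of the second. As $w_\la|I_\la|\le C/n^2$, this gives
$$w_\la\ind_{\{\delta_\la>1\}}\le C\Big(\frac{\TV(f_1;I_\la)}n+\int_{I_\la}f_2^2\Big).$$
By bounded overlap, the sum over one level is at most $C(\TV(f_1)/n+\|f_2\|_2^2)\le C\Or(f)$. There are at most $CL$ levels in $\Gamma_n$.
\end{proof}

We can now prove the theorem. The quantity $\Delta$ is non-increasing in $\ga$, so for $\ga>1$ it satisfies the bound of Lemma \ref{small} with $\ga=1$. Combining (\ref{Delta}) with Lemmas \ref{small} and \ref{structure}, we obtain, for every $\ga>0$ and each of the four rules,
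\begin{equation}\label{master0}
\E\|\tb^\iota_\ga-\be\|^2\le\sum_{\la\in B}w_\la r_\la+C\Or(f)+Cn^{(1-\ga)_+}\mathcal S_n(f).
\end{equation}
In particular, with $\max\emptyset=0$,
\begin{equation}\label{master}
\E\|\tb^\iota_\ga-\be\|^2\le\Big(\max_{\la\in B}\frac{r_\la}{v_\la}+Cn^{(1-\ga)_+}\sqrt L\Big)\Or(f).
\end{equation}
Since $(z-q+2)^2=z^2-2zq+O(\sqrt L)$, Lemma \ref{second} yields (\ref{or1}). For $\iota\ne*$, set $s=v/(\ga L)$. Lemma \ref{large} and (\ref{basic}) give
\begin{equation}\label{kappa}
\frac rv\le\ga L\min\Big(\frac s{a^2},\frac{h_\iota(s)^2}s\Big)+C\le\kappa_\iota\ga L+C .
\end{equation}
Indeed, the first term of the minimum increases with $s$, the second is non-increasing, and both equal $\kappa_\iota$ at $s_\iota$. This proves (\ref{or2}). Finally, for $\la\in B$ and any of the rules, Lemma \ref{large} gives $r\le Cd^2$, while Lemma \ref{second} or (\ref{kappa}) gives $r\le CLv$. Inserting these bounds in (\ref{master0}) proves (\ref{or3}).\qed

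\subsection{Proof of Theorem \ref{exact}}\label{pexact}
For the Haar basis, $v=m$. If $f\in\Fn(R)$ and $\la\in B$, then $v\ge Lq^2$ by (\ref{mass}), so $t(v)/\sqrt v\le z(1+C/q)$ by (\ref{tsize}). The upper bound follows from Lemma \ref{large} and (\ref{master}).

For the lower bound we perturb $\ind_{[0,1)}$ at a single level, as in \cite{calib}. Let $j$ be such that $m:=n2^{-j}\in[L^4,2L^4)$. For $1\le\zeta\le z$ and $\omega\in\{0,1\}^{2^j}$, set
\begin{equation}\label{fomega}
f_\omega=\ind_{[0,1)}+\frac\zeta{\sqrt n}\sum_{k=0}^{2^j-1}\omega_k\psi_{j,k}.
\end{equation}
On $[0,1)$ we have $|f_\omega-1|\le\zeta/\sqrt m\le1$. For $\la=(j,k)$ with $0\le k<2^j$, we have $v_\la=m_\la=m$, $d_\la=\omega_k\zeta\sqrt m$ and $V_\la=1/n$. Hence $f_\omega\in\Fn(2)$ and
\begin{equation}\label{oromega}
\Or(f_\omega)+\frac1n=\frac1n\Big(2+\sum_k\omega_k\Big).
\end{equation}
Take $\zeta=z-q$ and $\omega_k=1$ for all $k$. By (\ref{heavy}) and Chebyshev's inequality, each of these $2^j$ coefficients is kept with probability at most $n^{-2}+(q-C_0/z)^{-2}=o(1)$. Therefore
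$$\rho_{n,R}(\tb^\iota_\ga)\ge\frac{2^j\zeta^2}{2^j+2}(1-o(1))=2\ga L\,(1-o(1)).$$
This completes the proof.\qed

\subsection{Proof of Theorem \ref{minimax}}
The three quantities are listed in non-decreasing order, and (\ref{or1}) bounds the last one from above. It remains to bound $\rho_{n,R}(\tb)$ from below for an arbitrary estimator $\tb$. As in the Gaussian argument of \cite{dojo}, we use a sparse prior.

Let $z=\sqrt{2L}$ and consider the functions (\ref{fomega}) with $\zeta=z-q-1$. Let the $\omega_k$ be independent Bernoulli variables with parameter $\e=L^22^{-j}$. Let $X_k^+$ and $X_k^-$ be the numbers of points in the left and right halves of $2^{-j}[k,k+1)$. These counts are sufficient for $\omega$. Given $\omega$, they are independent Poisson variables with means $m(1\pm b\,\omega_k)/2$, where $b=\zeta/\sqrt m$. So the posterior probability of $\{\omega_k=1\}$ is
$$\pi_k=\frac{\e H_k}{1-\e+\e H_k},\qquad H_k=(1+b)^{X_k^+}(1-b)^{X_k^-}.$$
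We drop the index $k$, and write $\P_i$ and $\E_i$ for probability and expectation given $\omega_k=i$. The Bayes risk for estimating $\be_{j,k}=\zeta\omega_k/\sqrt n$ is
$$\frac{\zeta^2}n\,\E[\pi(1-\pi)]=\frac{\zeta^2}n\,\e\,\E_1[1-\pi].$$
By (\ref{oromega}), the prior mean of $\Or(f_\omega)+1/n$ is $(L^2+2)/n$. Averaging the inequality $\E\|\tb-\be\|^2\le\rho_{n,R}(\tb)(\Or(f_\omega)+1/n)$ over the prior, we get
\begin{equation}\label{bayes}
\rho_{n,R}(\tb)\ge\zeta^2\,\frac{L^2}{L^2+2}\,(1-\E_1\pi).
\end{equation}

Let $y=-\log(\e L)$. Since $\pi\le\min(1,2\e H)$, we have $\E_1\pi\le2/L+\P_1(H>e^y)$. Moreover $y\ge L-7\log L-\log2$, so
$$y-\frac{\zeta^2}2\ge z(q+1)-O(\log L)\ge\zeta q .$$
Uniformly in $s\in[0,1]$,
$$\log\E_1H^s=\log\E_0H^{1+s}=\frac m2\big((1+b)^{1+s}+(1-b)^{1+s}-2\big)=\frac{s(1+s)\zeta^2}2+O(mb^4),$$
and $mb^4=\zeta^4/m=o(1)$. Markov's inequality with $s=q/\zeta$ now gives
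$$\P_1(H>e^y)\le C\exp\Big(-s\Big(y-\frac{\zeta^2}2\Big)+\frac{s^2\zeta^2}2\Big)\le Ce^{-q^2/2}=\frac C{\sqrt L}.$$
By (\ref{bayes}), $\rho_{n,R}(\tb)\ge\zeta^2(1-C/\sqrt L)\ge2L-2zq-C\sqrt L$, which is the required bound.\qed

\subsection{Proof of Theorem \ref{below}}
Lemma \ref{second} and (\ref{kappa}) hold for every $\ga>0$, and give $r\le CLv$. The upper bound then follows from (\ref{master}).

For the lower bound, consider first a coefficient with $v\ge L^4$, and recall that we take $d\ge0$. If $D-d\ge(z+C_0/z)\sqrt v$ and the event in (\ref{heavy}) does not occur, then the coefficient is kept and $(D-d)^2\ge z^2v$. So Lemma \ref{cramer} gives
\begin{equation}\label{rlow}
r\ge z^2v\,\big(cn^{-\ga}/z-n^{-2}\big)\ge c\sqrt L\,n^{-\ga}v .
\end{equation}
To count such coefficients, define
$$T_jf=\sum_{k\in\Z}\Big(\int\psi_{j,k}^2f\Big)\ind_{2^{-j}[k,k+1)} .$$
The operators $T_j$ have norm at most $(2A+1)\|\psi\|_\infty^2$ on $\L_1$. As $j\to\infty$, $T_jf\to\|\psi\|_2^2f$ in $\L_1$ for continuous compactly supported $f$, and hence for all $f\in\L_1$. As $f\ne0$, there is $c_f>0$ such that $\{T_jf\ge c_f\}$ has Lebesgue measure at least $c_f$ for all large $j$. This means that at least $c_f2^j$ indices $k$ satisfy $V_{j,k}\ge c_f/n$.

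Choose $j$ with $n2^{-j}\in[L^5,2L^5)$, and let $n$ be large, depending now on $f$. The above indices satisfy $v_{j,k}\ge c_fL^5/\|\psi\|_\infty^2\ge L^4$. Summing (\ref{rlow}) over them, we obtain
$$\E\|\tb^\iota_\ga-\be\|^2\ge c\sqrt L\,n^{-\ga}\,\frac{c_f^22^j}n\ge\frac{n^{-\ga}}{L^5},$$
as claimed.\qed

\subsection{Proof of Theorem \ref{form}}
The upper bounds are contained in (\ref{or2}). For the lower bounds, let $1\le m\le\kappa_\iota\ga L$, and choose $j$ such that $\theta:=m2^{j+1}/n\in[1,2)$. Then $cn/L\le2^j\le n$. Let
$$f=\theta\sum_{k=0}^{2^j-1}\ind_{2^{-j}[k,k+1/2)}=\frac\theta2\Big(\ind_{[0,1)}+2^{-j/2}\sum_{k=0}^{2^j-1}\psi_{j,k}\Big).$$
This function has $2^j+1$ non-zero coefficients, all with $V_\la=\theta/(2n)$. So $\Or(f)\le(2^j+1)\theta/(2n)$. For the $2^j$ coefficients of level $j$, we have $\be_\la^2=mV_\la$, and $D=S=M$ is Poisson with mean $m$. Since $h_\iota(s)>s$ for $0<s<\kappa_\iota$, such a coefficient is estimated by $0$ whenever $M<\kappa_\iota\ga L$. Therefore
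\begin{equation}\label{comb}
\rho_n(\tb^\iota_\ga)\ge(1-2^{-j})\,m\,\P(M<\kappa_\iota\ga L).
\end{equation}
With $m=\kappa_\iota\ga L-L^{3/4}$, the probability tends to $1$ by Chebyshev's inequality. This proves the first claim.

For $\iota=\rst$ and $\ga=1$, we have $\kappa_\iota\ga L=z^2$. Take $m=(z-q/2-1)^2$. Then $z^2-m\ge zq$, and (\ref{bern}) gives
$$\P(M\ge z^2)\le\exp\Big(-\frac{(z^2-m)^2}{2z^2}\Big)\le\frac1{\sqrt L}.$$
By (\ref{comb}), $\rho_n(\tb^\rst_1)\ge z^2-zq-C\sqrt L$.\qed

\section{Appendix: Technical tools}\label{tools}
The material of this section is classical. All the constants in Sections \ref{poisson} and \ref{rademacher} are absolute.

\subsection{Deviations of Poisson integrals}\label{poisson}
Let $N$ be a Poisson process with finite mean measure $\nu$, and let $h$ be measurable with $|h|\le1$. Set $W=\int h\,(dN-d\nu)$ and $\sigma^2=\int h^2d\nu$, and assume $\sigma>0$. Campbell's formula \cite{kin} gives $\E W^2=\sigma^2$ and $\E W^4\le3\sigma^4+\sigma^2$. It also gives Bernstein's inequality (see \cite{ptrf}):
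\begin{equation}\label{bern}
\P(W\ge y)\le\exp\Big(-\frac{y^2}{2\sigma^2+2y/3}\Big),\qquad y>0 .
\end{equation}
With $\Phi$ the standard normal distribution function, the Berry--Esseen theorem for compound Poisson laws \cite{mic} states that
\begin{equation}\label{be}
\sup_{y\in\R}|\P(W\le\sigma y)-\Phi(y)|\le\frac C{\sigma^3}\int|h|^3d\nu\le\frac C\sigma .
\end{equation}
We need the following form of Cram\'er's estimate, and we recall its proof.

\begin{Lemma}\label{cramer}
There is $\sigma_0\ge1$ such that, for $\sigma\ge\sigma_0$ and $1\le y\le\sigma^{1/3}$,
$$\frac cy\,e^{-y^2/2}\le\P(W\ge\sigma y)\le\frac Cy\,e^{-y^2/2}.$$
\end{Lemma}
\begin{proof}
Let $\theta=y/\sigma\le1$ and $U=W/\sigma-y$. Let $\P_\theta$ be the law of the Poisson process with mean measure $e^{\theta h}\nu$. Its density with respect to $\P$ is $\exp(\theta W-\int(e^{\theta h}-1-\theta h)d\nu)$, and the integral equals $y^2/2+O(y^3/\sigma)$. Hence
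$$\P(W\ge\sigma y)=e^{-y^2/2+O(1)}\,\E_\theta\big[e^{-yU}\ind_{\{U\ge0\}}\big].$$
Under $\P_\theta$, the mean of $U$ is $O(y^2/\sigma)=O(1)$, and its variance lies in $[1/e,e]$. We apply (\ref{be}) under $\P_\theta$. It gives $\P_\theta(k\le yU<k+1)\le C/y$ for every integer $k\ge0$. It also gives $\P_\theta(0\le yU<1)\ge c/y-C/\sigma$, which is at least $c/(2y)$ if $\sigma_0$ is large. So the last expectation is of order $1/y$.
\end{proof}

\subsection{Rademacher sums}\label{rademacher}
\begin{Lemma}\label{rad}
Let $X=\sum_{i=1}^kc_i\e_i$, where the $\e_i$ are independent uniform signs and $\sum_ic_i^2=1$. For $y>0$,
$$\P(|X|\ge y)\le Ce^{-y^2/2}\min\Big\{\frac1y,\ \exp\Big(-\frac{y^4}{12k}\Big)\Big\}.$$
\end{Lemma}
\begin{proof}
The first bound follows from the inequality $\P(X\ge y)\le C(1-\Phi(y))$ of Pinelis \cite{pin}. The best constant in that inequality, about $3.18$, was found in \cite{bd}.

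For the second bound, the concavity of $s\mapsto\log\cosh\sqrt s$ gives $\E e^{\theta X}\le\cosh(\theta/\sqrt k)^k$. For $y\le\sqrt k$, Chernoff's method then yields $\P(X\ge y)\le\exp(-kJ(y/\sqrt k))$, where
$$J(x)=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}\ge\frac{x^2}2+\frac{x^4}{12}.$$
For $y>\sqrt k$, the probability is zero.
\end{proof}

\subsection{Biorthogonal wavelet bases}\label{bases}
Let $\phi=\ind_{[0,1)}$. Given $\psi$, $\tilde\phi$ and $\tilde\psi$, we set $\p_{-1,k}=\phi(\cdot-k)$ and $\p_{j,k}=\psi_{j,k}=2^{j/2}\psi(2^j\cdot-k)$ for $j\ge0$. The functions $\tp_\la$ are defined in the same way from $\tilde\phi$ and $\tilde\psi$. We use the following properties only.
\begin{enumerate}
\item The families $(\p_\la)$ and $(\tp_\la)$ are biorthogonal Riesz bases of $\L_2(\R)$. In particular, $\|\sum_\la x_\la\tp_\la\|_2^2$ is equivalent to $\sum_\la x_\la^2$.
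\item The functions $\tilde\phi$ and $\tilde\psi$ have compact support and bounded variation.
\item The function $\psi$ is a compactly supported step function with finitely many jumps.
\item $\psi(1-x)=-\psi(x)$ for almost every $x$.
\end{enumerate}
They hold for the Haar basis. They also hold for the spline bases of Cohen, Daubechies and Feauveau \cite{cdf} with $\phi=\ind_{[0,1)}$ and continuously differentiable $\tilde\phi$ and $\tilde\psi$, which are the bases used in \cite{calib,ejs}. Property 4 comes from the construction in \cite{cdf} but is not among the properties listed in \cite{calib}. We need it for Lemma \ref{sym}.

\end{document}
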